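\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\S{\mathbb S}
\def\cBH{\mathcal{BHB}}
\def\cP{\mathcal{LMPTB}}

\title{A short proof of the Marino--Polverino theorem on isotopisms and strong isotopisms of commutative presemifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marino and Polverino proved that Bierbrauer's commutative semifield $P(q,\ell)$, with $q$ and $\ell>1$ odd, is isotopic to a Budaghyan--Helleseth presemifield, and that the two are strongly isotopic exactly when $q\equiv1\pmod 4$. We give a short elementary proof of this theorem. One identity between the two multiplications provides both the isotopism and, for $q\equiv1\pmod4$, the strong isotopism. For $q\equiv-1\pmod4$ we show that the subfield $\F_{q^\ell}$ of $P(q,\ell)$ is already an obstruction to strong isotopy.
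\end{abstract}

\section{Introduction}

A finite \emph{presemifield} is a finite nonzero abelian group with a biadditive multiplication having no zero divisors. It is a \emph{semifield} when the multiplication has an identity. An \emph{isotopism} from a presemifield $(\S_1,+,*)$ to a presemifield $(\S_2,+,\star)$ is a triple $(M,N,L)$ of additive bijections $\S_1\to\S_2$ satisfying
$$M(x)\star N(y)=L(x*y)\qquad\text{for all }x,y\in\S_1 .$$
An isotopism with $M=N$ is called \emph{strong}.

Strong isotopy matters because of its link with planar functions. In odd characteristic, a commutative presemifield $(\F_{p^n},+,*)$ determines the planar Dembowski--Ostrom (DO) polynomial $\frac12(x*x)$. Two polynomials obtained in this way are CCZ--equivalent precisely when their presemifields are strongly isotopic \cite[Sec.~4]{BH}. For odd $n$, Coulter and Henderson \cite{CH} showed that isotopic commutative presemifields are always strongly isotopic. Zhou \cite{Zhou} found by computer that this fails for the presemifields of order $3^6$ constructed in \cite{LMPT} and in \cite{BH}. Bierbrauer \cite{Bier} extended the first construction to the $\cP$ semifields $P(q,\ell)$, and described the second as a single family, the $\cBH$ presemifields.

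Marino and Polverino \cite{MP} then proved that $P(q,\ell)$ is isotopic to a $\cBH$ presemifield $\overline B(q,\ell,2,\beta)$, for a suitable nonsquare $\beta$ of $\F_{q^2}$, and that these two are strongly isotopic if and only if $q\equiv1\pmod4$. They compute the symplectic versions of both presemifields and compare the associated spread sets. To exclude strong isotopy, they use the nuclei to reduce to semilinear maps and then examine the coefficients of those maps. Later, Gagola and Hall \cite{GH} used a binomial substitution involving $\sqrt{-1}$ to bring related planar functions into Budaghyan--Helleseth form, when $\sqrt{-1}$ lies in the subfield of index two. Feng and Li \cite{FL} determined all isotopies within the $\cBH$ family, by means of the middle nucleus and a detailed comparison of coefficients over $\F_{q^{2\ell}}$.

\medskip

In this paper we prove the whole theorem of Marino and Polverino, for every nonsquare $\beta$ of $\F_{q^2}$, directly from the two commutative multiplications (Theorems \ref{thm:iso}, \ref{thm:strong} and \ref{thm:nonstrong}). Symplectic presemifields, spread sets, nuclei and semilinearity are not needed. The substitution $\Phi$ of Section~4 is, for their choice of $\beta$, the map $\phi$ of \cite{MP}, and the idea of making the isotopism strong by extracting a square root in $\F_{q^2}$ is also theirs. Our first simplification is to apply $\Phi$ to both factors of the commutative product, where its effect can be read off from two one-line expansions. The second concerns $q\equiv-1\pmod4$. We restrict a supposed strong isotopism to $\F_{q^\ell}$, on which $P(q,\ell)$ is just a field, and three coefficients of the restriction then give a contradiction. Comparing coefficients is a standard method in this subject, and Zhou and Pott \cite[Sec.~3]{ZP} also apply it after restricting to a subspace of half dimension.

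\section{Preliminary results}

Throughout, $q=p^e$ is an odd prime power and $\ell=2k+1>1$. We put $m=e\ell$, $F=\F_{q^{2\ell}}$ and $K=\F_{q^\ell}=\F_{p^m}$. For $x,y\in F$ we write
$$\bar x=x^{q^\ell},\qquad T(x)=x+\bar x,\qquad x^\sigma=x^{q^2},\qquad x\circ y=xy^\sigma+x^\sigma y .$$
The map $T:F\to K$ is $K$--linear. Its kernel is $W=\{z\in F:\bar z=-z\}$, and $F=K\oplus W$. The automorphism $\sigma$ fixes $\F_{q^2}$ pointwise and $\sigma^\ell=1$. Since $\ell$ is odd, $\bar u=u^q$ for $u\in\F_{q^2}$. We need two textbook facts.

\begin{lemma}\label{lem:squares}
\begin{itemize}
\item[$i)$] An element $u\in\F_{q^2}^*$ is a square in $F$ if and only if it is a square in $\F_{q^2}$, if and only if $u\bar u$ is a square in $\F_q$.
\item[$ii)$] If $q\equiv-1\pmod4$, then every element of $W$ is a square in $F$.
\end{itemize}
\end{lemma}
\begin{proof}
Both statements follow from Euler's criterion. For $i)$, the degree $[F:\F_{q^2}]$ is odd and $u^{(q^2-1)/2}=(u\bar u)^{(q-1)/2}$. For $ii)$, a nonzero $z\in W$ has $z^{q^\ell-1}=-1$, and $(q^\ell+1)/2$ is even.
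\end{proof}

\begin{lemma}\label{lem:coeff}
Every additive map $K\to F$ has a unique expression $x\mapsto\sum_{i=0}^{m-1}a_ix^{p^i}$ with $a_i\in F$. The functions $x^{p^i}y^{p^j}$ on $K\times K$, where $0\le i,j<m$, are linearly independent over $F$.
\end{lemma}
\begin{proof}
A polynomial of degree less than $|K|$ in each variable that vanishes at all points with coordinates in $K$ is zero. This gives uniqueness and independence. Existence follows because there are exactly $|F|^m$ additive maps $K\to F$.
\end{proof}

\section{The $\cBH$ and $\cP$ multiplications}

$\cBH$)\quad Fix a nonzero $\omega\in W$. The $\cBH$ presemifields on $F$ \cite{BH,Bier} have multiplication
$$x\star y=T(x\bar y)+T\big(\beta(xy^{p^s}+x^{p^s}y)\big)\,\omega,$$
where $0<s<2m$ and $\beta\in F^*$ satisfy
\begin{equation}\label{eq:cond}
\beta^{(p^{2m}-1)/\gcd(p^m+1,\,p^s+1)}\ne1,\qquad a^{p^s}\ne-a\ \text{ for all nonzero }a\in W.
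\end{equation}
We take $p^s=q^2$ and let $\beta$ be {\bf any nonsquare of $\F_{q^2}$}. By Lemma \ref{lem:squares}, $\beta$ is a nonsquare in $F$. Conditions (\ref{eq:cond}) then hold. Indeed, modulo $\gcd(q^\ell+1,q^2+1)$ we have $1\equiv(q^\ell)^2=(q^2)^\ell\equiv-1$, so this gcd is $2$; and $a^\sigma=-a$ implies $a=a^{\sigma^\ell}=-a$. As in \cite{MP}, the resulting presemifield is denoted by $\overline B(q,\ell,2,\beta)$. Its multiplication is
\begin{equation}\label{eq:B}
x\star y=T(x\bar y)+T\big(\beta(x\circ y)\big)\,\omega .
\end{equation}

\medskip

$\cP$)\quad The semifield $P(q,\ell)=(F,+,*)$ \cite{LMPT,Bier} has multiplication
\begin{equation}\label{eq:P}
x*y=\tfrac12T(xy)+\tfrac14h\big(x\circ y-\overline{x\circ y}\big),
\end{equation}
where\footnote{This is Bierbrauer's definition, as also reproduced in \cite{Zhou} and \cite{GH}. In the arXiv version of \cite{MP} both sums are misprinted as starting from $1$, although the computations there use the form given here. Our proofs need only that $h$ is an additive permutation of $W$, which is forced, for either range of summation, as soon as (\ref{eq:P}) defines a presemifield.}
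$$h(z)=\sum_{i=0}^{k}(-1)^iz^{q^{2i}}+\sum_{j=0}^{k-1}(-1)^{k+j}z^{q^{2j+1}} .$$
Note that
\begin{equation}\label{eq:K}
x*y=xy\qquad\text{for all }x,y\in K .
\end{equation}
The following known property is all we use about $h$.

\begin{lemma}\label{lem:h}
The map $h$ restricts to an additive permutation of $W$.
\end{lemma}
\begin{proof}
Clearly $h$ is additive and $h(W)\subseteq W$. For $z\in W$ we have $z^{q^{2j+1}}=-z^{q^{2j+1+\ell}}=-z^{\sigma^{k+j+1}}$, so $h(z)=\sum_{i=0}^{\ell-1}(-1)^iz^{\sigma^i}$. Hence $h(z)+h(z)^\sigma=2z$, and $h$ is injective on $W$.
\end{proof}

\section{The isotopism}

By Lemma \ref{lem:squares}, $\beta\bar\beta$ is a nonsquare of $\F_q$. So there is $\eta\in\F_{q^2}$ with $\eta^2=\beta\bar\beta$ and $\bar\eta=-\eta$. Put $\gamma=\eta/\beta\in\F_{q^2}$. Then
\begin{equation}\label{eq:gamma}
\gamma\bar\gamma=-1,\qquad\beta\gamma=\eta,\qquad\beta\gamma^2=\bar\beta .
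\end{equation}
Define additive maps $\Phi,L:F\to F$ by
$$\Phi(x)=x+\gamma\bar x,\qquad L(a+b)=-4a+8\eta\omega\,h^{-1}(b)\quad(a\in K,\ b\in W),$$
where $h^{-1}$ is the inverse of $h$ on $W$. The map $\Phi$ is bijective because $\Phi(x)-\gamma\overline{\Phi(x)}=2x$. The map $L$ is bijective because $\eta\omega\in K^*$, so that $L$ permutes each of $K$ and $W$.

\begin{theorem}\label{thm:iso}
If $u,v\in\F_{q^2}$ and $uv=\gamma$, then
\begin{equation}\label{eq:main}
\Phi(ux)\star\Phi(vy)=L(x*y)\qquad\text{for all }x,y\in F .
\end{equation}
In particular, taking $u=\gamma$ and $v=1$, the semifield $P(q,\ell)$ is isotopic to the $\cBH$ presemifield $\overline B(q,\ell,2,\beta)$.
\end{theorem}
\begin{proof}
Expanding and using (\ref{eq:gamma}), we find
\begin{align*}
\Phi(x)\overline{\Phi(y)}&=T(\bar\gamma xy)+(x\bar y-\bar xy),\\
\beta\,\Phi(x)\Phi(y)&=T(\beta xy)+\eta\,T(x\bar y).
\end{align*}
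In each line the first summand lies in $K$ and the second in $W$. Hence
$$T\big(\Phi(x)\overline{\Phi(y)}\big)=2T(\bar\gamma xy),\qquad T\big(\beta\Phi(x)\Phi(y)\big)=2T(\beta xy).$$
As $\gamma^\sigma=\gamma$, we have $\Phi(x)^\sigma=\Phi(x^\sigma)$. We may therefore apply the second formula to the pairs $(x,y^\sigma)$ and $(x^\sigma,y)$, and (\ref{eq:B}) becomes
$$\Phi(x)\star\Phi(y)=2T(\bar\gamma xy)+2T\big(\beta(x\circ y)\big)\,\omega .$$
Replacing $(x,y)$ with $(ux,vy)$ multiplies both $xy$ and $x\circ y$ by $\gamma$. So, by (\ref{eq:gamma}),
\begin{align*}
\Phi(ux)\star\Phi(vy)&=-2T(xy)+2T\big(\eta(x\circ y)\big)\,\omega\\
&=-2T(xy)+2\eta\omega\big(x\circ y-\overline{x\circ y}\big).
\end{align*}
By (\ref{eq:P}), this is $L(x*y)$.
\end{proof}

\section{Strong isotopism}

We now show that the residue of $q$ modulo $4$ decides whether the two presemifields are strongly isotopic.

\begin{theorem}\label{thm:strong}
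For $q\equiv1\pmod4$ there is a strong isotopism from $P(q,\ell)$ to $\overline B(q,\ell,2,\beta)$.
\end{theorem}
\begin{proof}
Here $\gamma\bar\gamma=-1$ is a square in $\F_q$, so $\gamma=u^2$ for some $u\in\F_{q^2}$ by Lemma \ref{lem:squares}. Take $v=u$ in (\ref{eq:main}).
\end{proof}

\begin{theorem}\label{thm:nonstrong}
For $q\equiv-1\pmod4$ there is no strong isotopism from $P(q,\ell)$ to $\overline B(q,\ell,2,\beta)$.
\end{theorem}
\begin{proof}
Suppose that $(M,M,L')$ is one. By (\ref{eq:K}),
\begin{equation}\label{eq:restr}
M(x)\star M(y)=L'(xy)\qquad\text{for all }x,y\in K .
\end{equation}
On $K$ write $M(x)=\sum_ia_ix^{p^i}$, with $a_i\in F$ and indices modulo $m$, and put $s=2e$. For $x\in K$ we then have
$$\overline{M(x)}=\sum_i\bar a_ix^{p^i},\qquad M(x)^\sigma=\sum_ia_{i-s}^\sigma x^{p^i}.$$
Since $T$ is $K$--linear, the coefficient of $x^{p^i}y^{p^j}$ on the left of (\ref{eq:restr}) is
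$$T(a_i\bar a_j)+T\big(\beta(a_ia_{j-s}^\sigma+a_{i-s}^\sigma a_j)\big)\,\omega .$$
The right side of (\ref{eq:restr}) is a linear combination of the monomials $x^{p^i}y^{p^i}$. By Lemma \ref{lem:coeff} and $F=K\oplus K\omega$, it follows that
\begin{equation}\label{eq:two}
T(a_i\bar a_j)=0\quad\text{and}\quad T\big(\beta(a_ia_{j-s}^\sigma+a_{i-s}^\sigma a_j)\big)=0\qquad\text{whenever }i\ne j .
\end{equation}

Choose $i$ with $a_i\ne0$. The indices $i-s$, $i$, $i+s$ are distinct modulo $m$, because $m=e\ell$ does not divide $2s=4e$. With $j=i+s$, the second equation in (\ref{eq:two}) says that
$$\beta a_i^{q^2+1}+\beta a_{i-s}^\sigma a_{i+s}\in W .$$
The first summand is a nonsquare of $F$, so it does not belong to $W$ by Lemma \ref{lem:squares}. Hence $a_{i-s}$ and $a_{i+s}$ are nonzero too.

Put $r_j=\bar a_j/a_j$ for $j\in\{i-s,i,i+s\}$. By the first equation in (\ref{eq:two}), any two of these three nonzero elements have sum zero. Thus $r_{i-s}=-r_i=r_{i+s}=-r_{i-s}$, which is impossible in odd characteristic.
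\end{proof}

Theorems \ref{thm:iso} and \ref{thm:nonstrong}, together with the criterion of \cite{BH} recalled in the Introduction, give the consequence for planar functions drawn in \cite{MP}.

\begin{cor}
Let $q\equiv-1\pmod4$ and let $\ell>1$ be odd. Then $P(q,\ell)$ and $\overline B(q,\ell,2,\beta)$ are isotopic commutative presemifields of order $q^{2\ell}$ whose planar DO polynomials are CCZ--inequivalent.
\end{cor}

\begin{remark}
For $q\equiv-1\pmod4$, the same proof shows that $P(q,\ell)$ is strongly isotopic to no $\cBH$ presemifield at all. With $\sigma$ replaced by $x\mapsto x^{p^s}$, the argument requires only that $m\nmid2s$ and that $\beta$ be a nonsquare of $F$. Both follow from (\ref{eq:cond}). Indeed, $m$ is odd, and $s$ must be even, since otherwise a nonzero $a\in\F_{p^2}$ with $a^p=-a$ would violate (\ref{eq:cond}). As $0<s<2m$, we get $m\nmid2s$. Moreover $1\equiv(p^m)^s=(p^s)^m\equiv-1$ modulo $\gcd(p^m+1,p^s+1)$, so this gcd is $2$ and $\beta$ is a nonsquare.
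\end{remark}

\end{document}
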